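# Transport coefficients in Chiral Perturbation Theory: bounds and exact limits for the ladder sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the DC conductivity $\sigma$ and the shear viscosity $\eta$ of a pion gas at zero chemical potential, with all ladder diagrams summed and with Bose statistics. Both coefficients are bounded from above and below, at any temperature, by explicit integrals of the $\pi\pi$ amplitudes. These bounds fix the low-temperature limit of $\sigma$ to $0.3\%$ in terms of the two scattering lengths. They also give $\sigma$ near the chiral limit to next-to-leading logarithmic order, where only the single bubble and the one-rung ladder survive. Finally, we prove that unitarity of the $S$ and $P$ waves keeps the ratio of $\eta$ to the ideal-gas entropy density above $0.092$. The ladder sum with these waves therefore obeys the KSS bound for every temperature, pion mass and unitarization scheme.

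## 1 Introduction

We consider pions of mass $M$ and decay constant $F$ at temperature $T$, in the isospin limit and to lowest order in the electric charge $e$. Fernández-Fraile and Gómez Nicola [1,2] computed $\sigma$ and $\eta$ for this gas in Chiral Perturbation Theory (ChPT) from a single bubble of dressed propagators. They argued that ladder diagrams are suppressed for $T\ll M$ and left their summation at higher temperatures open. They also found numerically that their result respects the KSS bound [3].

Jeon showed for scalar fields that summing the pinching-pole ladders amounts to solving the linearized Boltzmann equation [4]. We take that equation, with elastic on-shell collisions, as the definition of the *ladder sum*. All our statements refer to it.

The viscosity has been obtained from this equation numerically [5,6]. The conductivity has been computed from relaxation times, from truncated moment or variational expansions, and in hadronic models with vertex corrections [7]. A variational truncation gives only a lower bound. We supply the upper bound and use it to obtain analytic results.

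Let $n=(e^{E/T}-1)^{-1}$, $\phi=\sqrt{n(1+n)}$, $\int_p=\int d^3p/(2\pi)^3$ and

$$
d\mu=(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\prod_{i=1}^4\frac{\phi_i\,d^3p_i}{(2\pi)^32E_i}.
$$

The total four-momentum is $P=(\varepsilon,\mathbf P)$, with $k=|\mathbf P|$. We write $\beta=\sqrt{1-4M^2/s}$. The center-of-mass scattering angle is $\theta$, and $\theta_{12}$, $\theta_{1P}$ are the angles that $\mathbf p_1$ makes with $\mathbf p_2$, $\mathbf P$ in the rest frame of the gas.

From the isospin amplitudes $\mathcal T_I$ we form $W=\sum_I(2I+1)|\mathcal T_I|^2$ and $A=(\mathcal T_0-\mathcal T_2)/3$. At lowest order in ChPT [8],

$$
F^2(\mathcal T_0,\mathcal T_1,\mathcal T_2)=(2s-M^2,\;t-u,\;2M^2-s),\qquad F^4W=6(s^2+t^2+u^2)-27M^4. \tag{1}
$$

For a perturbation $\phi^2\chi_a$ of the distribution of pions of charge $a$, the collision form is

$$
Q[\chi]=\frac18\int d\mu\sum_{abcd}|\mathcal T_{ab\to cd}|^2\,|\chi_a(p_1)+\chi_b(p_2)-\chi_c(p_3)-\chi_d(p_4)|^2 .
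$$

For $\sigma$ we have $\chi_a=a\chi$, the source is $J=\mathbf p/E$, and $\mathcal N=2$ species contribute. For $\eta$ we have $\chi_a=\chi$, $J=(\mathbf{pp}-p^2/3)/E$ and $\mathcal N=3$. In both cases $\chi$ is a function of $E$ times $J$. With $(\chi,\psi)=\mathcal N\int_p\phi^2\chi\cdot\psi$, the ladder sum is [9]

$$
\sigma=\frac{e^2\Sigma}{3T},\qquad \eta=\frac{\Sigma}{10T},\qquad \Sigma=\sup_\chi\mathcal F[\chi],\qquad \mathcal F[\chi]=2(J,\chi)-Q[\chi]. \tag{2}
$$

To a function $X$ of the collision we attach a rate $\gamma[X]$ by requiring $\int_p\phi^2\gamma[X]\,h=\frac16\int d\mu\,X\,h(p_1)$ for all $h$. Since $\phi_3\phi_4=\phi(\varepsilon)(1+n_3+n_4)$,

$$
\gamma[X]=\frac1{12E_1}\int_{p_2}\frac{n(E_2)-n(\varepsilon)}{2E_2}\,\frac{\beta}{8\pi}\,\big\langle X(1+n_3+n_4)\big\rangle, \tag{3}
$$

where the average is over the final direction in the center of mass. The collision rate $\gamma=\gamma[W]$ is twice the width defined in [2].

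Expanding the square gives $Q=(\chi,\gamma\chi)+Q_r[\chi]$, where the cross terms $Q_r$ represent one rung. The single bubble is $(J,J/\gamma)$ and the one-rung ladder is $-Q_r[J/\gamma]$.

In each channel we shall find an explicit rate $\gamma_*$ with $Q[\psi]\ge(\psi,\gamma_*\psi)$ for all $\psi$. Given a trial function $\chi$, define its residual $R$ by $(R,\psi)=(J,\psi)-Q(\chi,\psi)$. Then

$$
\mathcal F[\chi+\psi]-\mathcal F[\chi]=2(R,\psi)-Q[\psi]\le(R,R/\gamma_*),
$$

and therefore

$$
\mathcal F[\chi]\;\le\;\Sigma\;\le\;\mathcal F[\chi]+(R,R/\gamma_*). \tag{4}
$$

For $\chi=0$ this bounds the whole ladder sum by a single bubble with a reduced width.

Complementary bounds of this kind go back to Jensen, Smith and Wilkins [10]. Explicit coercivity estimates are known for classical nonrelativistic gases, and coercivity has also been proved for a relativistic quantum collision operator [11]. What we add is a formula for $\gamma_*$ valid for arbitrary $\pi\pi$ amplitudes and any $M/T$.

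## 2 Electrical conductivity

The conductivity depends on how charge is exchanged, so the isospin average $W$ does not determine it. Put $S=\chi_1+\chi_2$ and $D=\chi_1-\chi_2$, and let primes denote the same quantities for the pair $(3,4)$.

The charge sum in $Q$ is the squared Hilbert–Schmidt norm of $\mathcal TO-O'\mathcal T$. Here $O=(I_+S+I_-D)/2$, and $I_\pm$ are the sum and difference of the two charges. The operator $I_+$ preserves total isospin, with $\mathrm{tr}\,I_+^2=2$ and $10$ for $I=1$ and $2$. The operator $I_-$ only connects $I=1$ with $I=0$ and $I=2$, through blocks of squared norm $8/3$ and $10/3$. Adding the blocks and using the parallelogram law,

$$
Q=\frac1{32}\int d\mu\Big\{(2|\mathcal T_1|^2+10|\mathcal T_2|^2)|S-S'|^2+\sum_\pm\Big[\tfrac43|\mathcal T_0\pm\mathcal T_1|^2+\tfrac53|\mathcal T_2\pm\mathcal T_1|^2\Big]|D\mp D'|^2\Big\}. \tag{5}
$$

Whatever the value of $\mathcal T_1$, each square bracket is at least $\frac{20}{27}|\mathcal T_0-\mathcal T_2|^2$. Hence $Q\ge\frac56\int d\mu\,|A|^2|D|^2$. The component of $D$ perpendicular to $\mathbf p_2$ has modulus $|\chi_1|\sin\theta_{12}$. Thus (4) holds with

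$$
\gamma_*=\gamma_\sigma\equiv\gamma\big[\tfrac52|A|^2\sin^2\theta_{12}\big]. \tag{6}
$$

The amplitude $A$ for $\pi^+\pi^-\to\pi^0\pi^0$ alone bounds the conductivity from above.

***Low temperatures.*** Let $\mathcal T_{0,2}\to32\pi a_{0,2}$ and $\mathcal T_1\to0$ at threshold. Assume that $|\mathcal T_I|$ and $1/|A|$ are polynomially bounded in $s$, as they are in (1). We show that, as $T/M\to0$,

$$
\sigma=\frac{9f\,e^2M}{16\sqrt\pi\,(4a_0^2+5a_2^2)}\sqrt{\frac MT}\;[1+o(1)],\qquad 0\le f-1-\frac1{42+16\rho}<0.006, \tag{7}
$$

where $\rho=15a_2^2/(4a_0^2+5a_2^2)$.

Set $\mathbf p=\sqrt{2MT}\,\mathbf x$ and $\mathbf w=\mathbf x_1-\mathbf x_2$. Brackets now include the Maxwell weight $\pi^{-3/2}e^{-x^2}$ for each incoming pion. If $n_0$ is the density of one species, (5) becomes

$$
Q\simeq\frac{4\pi(4a_0^2+5a_2^2)\,n_0^2}{3M^2}\sqrt{\frac{2T}M}\;B[\chi],\qquad B[\chi]=\tfrac12\Big\langle w\big(|D|^2+\tfrac\rho2|S-S'|^2\big)\Big\rangle .
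$$

Inserting this in (2) gives the first formula in (7), with

$$
f=\tfrac49B_0\,\sup_\chi\{2\langle\mathbf x\cdot\chi\rangle-B[\chi]\},\qquad B_0=B[\mathbf x]=4\sqrt{2/\pi}.
$$

The form $B$ has a gap. The kernel $-|\mathbf x_1-\mathbf x_2|$ is positive on functions of zero mean, so

$$
B[\chi]\ge\langle\nu|\chi|^2\rangle,\qquad \nu(\mathbf x)=\langle|\mathbf x-\mathbf x_2|\rangle_2\ge2/\sqrt\pi .
$$

Equation (4) justifies exchanging the limit with the supremum. In rescaled units, $1/\gamma_\sigma$ is bounded by a power of $E/M$. For continuous $\chi(\mathbf x)$ of compact support, both ends of (4) therefore converge, by dominated convergence. The operator of $B$ is $\nu$ times a constant plus a bounded operator [12]. Such functions are then a core for it, and the limiting residual can be made arbitrarily small.

To bound $f$ we use the Sonine functions $\psi_n=\mathbf xL_n^{3/2}(x^2)$ [13]. Their norms are $\langle|\psi_n|^2\rangle=\frac32N_n$, with $N_n=(5/2)_n/n!$. Their generating function is

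$$
\Psi_z=\sum_n z^n\psi_n=\mathbf x\,(1-z)^{-5/2}e^{-zx^2/(1-z)}.
$$

By symmetry, $B(\chi,\psi)=\langle w[D_\chi+\rho(S_\chi-\bar S_\chi)]\cdot\psi(\mathbf x_1)\rangle$, where the bar averages over the direction of $\mathbf w$. For $\chi=\psi_1$, with $\mathbf c=(\mathbf x_1+\mathbf x_2)/2$,

$$
D=(\tfrac52-c^2-\tfrac14w^2)\,\mathbf w-2(\mathbf c\cdot\mathbf w)\,\mathbf c,\qquad S-\bar S=\tfrac13w^2\,\mathbf c-(\mathbf c\cdot\mathbf w)\,\mathbf w .
$$

Absorb the exponential of $\Psi_z(\mathbf x_1)$ into the weight. Then $\mathbf w$ is Gaussian with variance $\tau=1-z/2$ per component. Also $\mathbf x_1=\kappa\mathbf w+\mathbf y$, where $\kappa=(1-z)/2\tau$ and $\mathbf y$ is an independent Gaussian of variance $\kappa/2$. Averaging over $\mathbf y$ and using $\langle w^5\rangle=6\tau\langle w^3\rangle$, we get

$$
B(\psi_0,\Psi_z)=B_0\tau^{1/2},\qquad B(\psi_1,\Psi_z)=B_0\big[\tfrac14(-1+11z-6z^2)\tau^{-1/2}+\rho z\tau^{1/2}\big].
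$$

Let $d=42+16\rho$. The trial function $\chi=3[(d+1)\psi_0+4\psi_1]/(2dB_0)$ gives $f\ge1+1/d$. Its residual is orthogonal to $\psi_0$ and $\psi_1$. For $n\ge2$ we have $\langle R\cdot\psi_n\rangle=-\frac32r_n$, where $r_n$ is the coefficient of $z^n$ in

$$
d^{-1}\big[(42-\tfrac{21}2z-6z^2)\tau^{-1/2}+4\rho(4+z)\tau^{1/2}\big].
$$

For every $\rho\ge0$, the binomial series give $|r_2|\le25/224$, $|r_3|\le9/448$, and $|r_n|\le2^{-n-1}$ for $n\ge4$. Applying (4) to $B$ with the gap $2/\sqrt\pi$,

$$
f-1-\frac1d\le\frac{4\sqrt2}3\sum_{n\ge2}\frac{r_n^2}{N_n}<\frac{4\sqrt2}3\,(0.00285+0.00007+0.00015)<0.006 .
$$

This proves (7). As a check, $\rho=1$ is the problem of hard-sphere self-diffusion, whose known value $f=1.01895$ [14] lies in our interval.

For the amplitudes (1), $(a_0,a_2)=(7,-2)M^2/32\pi F^2$ and $\rho=5/18$, so

$$
\sigma\simeq\frac{8\pi^{3/2}f}{3}\,\frac{e^2F^4}{M^{5/2}\sqrt T}=(15.21\pm0.05)\,\frac{e^2F^4}{M^{5/2}\sqrt T}.
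$$

The quoted error is a strict bound on the coefficient. The scaling is that of [1], and the coefficient now includes every ladder. The central values $a_0=0.220$, $a_2=-0.0444$ [15] inserted in (7) give $\sigma\simeq1.60\,e^2M\sqrt{M/T}$.

***Near the chiral limit.*** For the amplitudes (1) and $M/T\to0$ we show that

$$
\sigma=\frac{3(3\sqrt3-5)\,e^2F^4}{MT^2\,[\ln(\lambda T/M)+o(1)]},\qquad \lambda=0.335\pm0.002, \tag{8}
$$

with $\lambda$ given exactly by (16). The ladder sum is the appropriate description here when $T^5/F^4\ll M\ll T$ [16].

Set $T=F=1$ and $L=\ln(1/M)$. Below, $C$ and $c$ are positive constants independent of $M$. We use (4) with $\chi=J/\gamma$ for $E\le\sqrt M$ and $\chi=0$ otherwise.

*(i) A bound on the collision measure.* After integrating over the overall orientation,

$$
d\mu=\frac{\phi_1\phi_2\phi_3\phi_4}{256\pi^5}\,dE_1\,dE_2\,dE_3\,dk\,\frac{d\varphi}{2\pi}, \tag{9}
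$$

where $\varphi$ is the relative azimuth of the two pairs about $\mathbf P$. The range of $k$ has length at most $2\min p_i$.

Order the four energies as $m_1\le\dots\le m_4$. The smallest and the largest belong to the same pair, so $s\le4m_1m_4$ and $m_4\le2m_3$. Together with $W\le12s^2$ and $\phi\le Ce^{-3E/8}/E$, this gives

$$
\int_{k,\varphi}W\,d\mu\le C\,v_{\min}\,\frac{m_1^2}{m_2}\,e^{-3\varepsilon/4}\,dE_1dE_2dE_3, \tag{10}
$$

where $v_{\min}$ is the smallest of the four speeds.

Fix any two energies $E\le E'$ and integrate over the smaller of the other two, $y$. The ranges $y<E$, $E<y<E'$ and $y>E'$ give a density in $(E,E')$ of at most

$$
C\,v(E)\,E^2\,\big[1+\ln(E'/E)+1/E'\big]\,e^{-3E'/4}. \tag{11}
$$

All coefficients in (5) are bounded by $CW$, so (11) bounds the kernel of $Q_r$.

*(ii) The rate of a soft pion.* Let $E=E_1\le\sqrt M$ and $4E\le\Lambda\le4\sqrt M$. Consider first the collisions with $E_3,E_4>\Lambda$, and take $E_3\le E_4$. Every angle $\theta_{12}$ is allowed, because $p_4-p_3\le p_2-p_1$ and $p_3+p_4\ge p_1+p_2$. The second inequality follows from $E-p=M^2/(E+p)$.

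The four-vector identity $p_2\cdot p_3=p_1\cdot p_4$ implies $|\mathbf v_2-\mathbf v_3|^2\le4E/E_3$. With $b=E-p\cos\theta_{12}$, this gives $(s,t,u)=2b\,(E_2,-E_3,-E_4)+O(E^{3/2}E_3^{1/2})$. Hence

$$
W=24b^2(E_2^2+E_3^2+E_4^2)+O\big(E^2E_2^2\sqrt{E/E_3}\big).
$$

The angular mean of $b^2$ is $g=E^2+p^2/3$. By (9), these collisions contribute to $\gamma$ the amount

$$
\frac g{8\pi^3}\iint_{E_3,E_4>\Lambda}dE_3\,dE_4\,(\varepsilon^2-E_3E_4)\,\phi_3\phi_4\phi(\varepsilon)+O\big(E^2\sqrt{E/\Lambda}\big).
$$

Expanding in exponentials and using Euler's sum $\sum_{j<l}1/(jl^2)=\zeta(3)$, we have

$$
\int_0^\infty\varepsilon^2\phi^2\,d\varepsilon=\frac{\pi^2}3,\qquad \int_0^\infty\varepsilon^2\phi^2\ln\Big(2\sinh\frac\varepsilon2\Big)d\varepsilon=\frac{\pi^2}3-\zeta(3),
$$

$$
\iint dE_3\,dE_4\,E_3E_4\,\phi_3\phi_4\phi(\varepsilon)=\sum_{j,l\ge1}\frac{\min(j,l)}{j^2l^2}=3\zeta(3).
$$

The contribution is therefore

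$$
\frac g{12\pi}\Big[\ln\frac1\Lambda+c_0+o(1)\Big]+O\big(E^2\sqrt{E/\Lambda}\big),\qquad c_0=1-\frac{15\zeta(3)}{2\pi^2}. \tag{12}
$$

For $\Lambda=4E$, the remaining collisions give $O(E^2)$ by (10). The same calculation applies to (6), with $10E_2^2b^2\sin^2\theta_{12}$ in place of $W$. So, uniformly for $E\le\sqrt M$ and small $M$,

$$
\gamma=\frac g{12\pi}\ln\frac1E+O(E^2),\qquad \gamma_\sigma\ge cE^2L. \tag{13}
$$

For $E>\sqrt M$, restricting (3) to $1<E_2<2$ and $\pi/2<\theta_{12}<2\pi/3$ gives $\gamma_\sigma\ge cE^2/(1+E)$.

*(iii) Ladders with two or more rungs.* By (13), $|\chi|\le C/(E^2L)$. Integrating (11) against this bound, and adding the source left over above the cutoff, gives

$$
|R|\le\begin{cases}C/L,& E\le\sqrt M,\\ C,&\sqrt M<E\le1,\\ Ce^{E/4},&E>1.\end{cases}
$$

For $E\le1$ the measure in the scalar product is comparable to $v\,dE$. Hence

$$
(R,R/\gamma_\sigma)\le \frac{C}{ML^3}+\frac C{\sqrt M}.
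$$

To order $1/(ML^2)$ it is thus enough to evaluate $\mathcal F[\chi]=(J,\chi)-Q_r[\chi]$, which is the bubble plus one rung.

*(iv) Collisions with two soft pions.* Let $E_1,E_3=O(M)$, with $E_2$ fixed. Then $\varepsilon-k\simeq b\simeq E_1-p_{1\parallel}\simeq E_3-p_{3\parallel}$, with components taken along $\mathbf P$. This requires $E_1,E_3\ge E_b\equiv(b+M^2/b)/2$. Since $W\to48E_2^2b^2$, integrating (9) over $E_2$ gives

$$
\tfrac16W\,d\mu\to\frac{b^2\,db}{96\pi^3}\,\frac{dE_1}{E_1}\,\frac{dE_3}{E_3}\,\frac{d\varphi}{2\pi}. \tag{14}
$$

The convergence is dominated by (10).

We now add to (12) the regions $E_3<\Lambda$ and $E_4<\Lambda$, letting $M\to0$ first and $\Lambda/M\to\infty$ afterwards. From here on $E$, $p$ and $b$ are measured in units of $M$, so that $g=1+4p^2/3$. The result is

$$
\gamma=\frac{M^2}{12\pi}\big[g\,(L+c_0)-h+o(1)\big],\qquad h=\frac1{2p}\int_{E-p}^{E+p}b^2\ln E_b\,db=g\ln E-\frac{4p^2}9+\frac13-\frac{\arctan p}{3p}. \tag{15}
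$$

The uniform estimate (13) allows us to expand $1/\gamma$ under the integral:

$$
(J,\chi)=\frac{12}{\pi M}\Big[\frac{I_0}L+\frac{I_1-c_0I_0+o(1)}{L^2}\Big],\qquad I_0=\int_0^\infty\frac{p^4\,dp}{E^4g},\qquad I_1=\int_0^\infty\frac{p^4h\,dp}{E^4g^2}.
$$

In $Q_r[\chi]$, the first two terms of (11) contribute $O(1/L)$, which is negligible. The third gives an integrable majorant in the rescaled energies, and it describes one soft pion in each pair. If these are pions 1 and 3, then $(\mathcal T_0,\mathcal T_1,\mathcal T_2)\to(2,1,-1)s$, and the braces in (5) become

$$
\tfrac83W\big(|\chi_1|^2+|\chi_3|^2-\chi_1\cdot\chi_3\big).
$$

There are four such choices of soft pions. The average over $\varphi$ leaves only the parallel components, so (14) gives

$$
-Q_r[\chi]=\frac{12\,[I_2+o(1)]}{\pi ML^2},\qquad I_2=\frac14\int_0^\infty b^2\,db\,\Big[\int_{E_b}^\infty\frac{(E-b)\,dE}{E^2g}\Big]^2 .
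$$

Collecting terms,

$$
\sigma=\frac{4I_0\,e^2}{\pi M\,[L+\ln\lambda+o(1)]},\qquad \ln\lambda=c_0-\frac{I_1+I_2}{I_0}. \tag{16}
$$

*(v) The constants.* Partial fractions give $I_0=\frac{3\pi}4(3\sqrt3-5)$.

In $I_1$, write $\ln E$ and $(\arctan p)/p$ as the real parts of $\ln(1-ip)$ and $i\ln(1-ip)/p$. Extend the integral to the real line and close the contour above. The double poles at $p=i$ and $p=i\sqrt3/2$ give, in that order,

$$
\frac{I_1}\pi=\Big[\frac{43}2-\frac{57}4\ln2\Big]+\Big[\frac{42+9\sqrt3}4\ln\Big(1+\frac{\sqrt3}2\Big)-\frac{9+42\sqrt3}4\Big]=0.16719 .
$$

In $I_2$, put $b=\tan(\alpha/2)$ and expand $1/g=3\sum_{j\ge1}(2E)^{-2j}$:

$$
I_2=\frac1{64}\int_0^\pi(1-\cos\alpha)^3\,U^2\,d\alpha,\qquad U=\sum_{j\ge1}\frac3{2j+1}\Big(\frac{\sin\alpha}2\Big)^{2j-2}\Big(\frac1{2j}+\cos\alpha\Big).
$$

With the weight $(1-\cos\alpha)^3d\alpha/\pi$, the sum of the first two terms has squared norm $2589/6400$. The rest is bounded by $\sin^4\alpha/24$, whose norm is $\sqrt{91}/384$. Hence $0.039<I_2/I_0<0.047$. With $c_0=0.0865$ and $I_1/I_0=1.1365$, this proves (8).

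The $1/M$ enhancement by soft pions was found by Grossi, Soloviev, Teaney and Yan [17], and the logarithm in the damping rate by Smilga [18]. Torres-Rincon and Teaney [16] determined the constants under the logarithm in the hydrodynamic regime $M\ll T^5/F^4$. The prefactor in (8) agrees with what these works imply at leading logarithm. To our knowledge, the constant $\lambda$ for $M\gg T^5/F^4$, its one-rung part and the bound on all higher ladders are new.

For $M\ll p\ll T$, equation (15) becomes $\gamma=(p^2T^3/9\pi F^4)\ln(e^{c_0+1/3}T/p)$. The constant $e^{c_0+1/3}=1.52$ is close to, though slightly below, the value $1.56$ extracted numerically in [16].

## 3 Shear viscosity

All three pions carry the same perturbation in the shear channel, so

$$
Q=\frac18\int d\mu\,W\,|S-S'|^2 .
$$

Let $W_{\min}(s)$ be the minimum of $W$ over $\theta$. At fixed $P$, the initial and final directions are independent under $d\mu$. Therefore $Q\ge\frac14\int d\mu\,W_{\min}|S-\bar S|^2$, where $\bar S$ is the mean of $S$ with weight $\phi_1\phi_2$. By axial symmetry, $\bar S\propto\hat{\mathbf P}\hat{\mathbf P}-1/3$.

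In the plane of $\mathbf p_1$ and $\mathbf p_2$, choose unit vectors $\mathbf e\perp\mathbf p_2$ and $\mathbf e'\perp\mathbf P$. Let $\mathbf m$ be the unit normal to this plane. The tensor

$$
Z=\tfrac12(\mathbf{ee}'+\mathbf e'\mathbf e)-(\mathbf e\cdot\mathbf e')\,\mathbf{mm}
$$

is traceless, has $|Z|^2\le2$, and is orthogonal to both $\chi_2$ and $\bar S$. Projecting on it gives

$$
|S-\bar S|^2\ge\tfrac34|\chi_1|^2\sin^2\theta_{12}\sin^2\theta_{1P}.
$$

Thus (4) holds for the viscosity with

$$
\gamma_*=\gamma_\eta\equiv\gamma\big[\tfrac38W_{\min}\sin^2\theta_{12}\sin^2\theta_{1P}\big]. \tag{17}
$$

This attaches an error bound to any polynomial solution, such as those of [5,6].

***Low temperatures.*** Ladders are not suppressed for $T\ll M$. For the amplitudes (1), $W\to69M^4/F^4$. The nonrelativistic rate obeys $\gamma\ge n_0Wv/(384\pi M^2)$, which bounds the single bubble $\eta^{(0)}$ from above. The trial function $\chi\propto\mathbf{pp}-p^2/3$ bounds $\eta$ from below. In units of $F^4\sqrt T/M^{3/2}$, the limiting values satisfy

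$$
\eta^{(0)}\le\frac{1024\sqrt{2\pi}}{115}=22.3,\qquad \eta\ge\frac{120\pi^{3/2}}{23}=29.05 .
$$

The rungs therefore add at least $30\%$, however small $M/F$ is.

This limit is the classical hard-sphere gas, as is known from kinetic theory [5]. The hard-sphere correction factor $1.01603$ [14] gives the coefficient $29.5$ for the ladder sum, in place of the value $37$ quoted in [1].

***Unitarity and the KSS bound.*** As in [2], we keep the $S$ and $P$ waves:

$$
\mathcal T_0=32\pi t_{00},\qquad \mathcal T_1=96\pi t_{11}\cos\theta,\qquad \mathcal T_2=32\pi t_{20}.
$$

We assume only the unitarity limit $|t_{IJ}|\le1/\beta$. Let $s_\pi$ be the entropy density of the ideal pion gas, as in [5,6]. We show that, for all $T>0$ and $M\ge0$,

$$
\frac\eta{s_\pi}>0.092>\frac1{4\pi}. \tag{18}
$$

Set $T=1$ and take $\chi=\mathbf{pp}-p^2/3$. Integration by parts gives $(J,\chi)=10H$, where $H=\int_pnp^2$. Optimizing the normalization of $\chi$ in (2) gives $\eta\ge10H^2/Q$.

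With $G(z)=z^3K_3(z)/8$,

$$
H=\frac{12}{\pi^2}\sum_{m\ge1}\frac{G(mM)}{m^5},\qquad s_\pi=\frac{12}{\pi^2}\sum_{m\ge1}\frac{G(mM)}{m^4}.
$$

Both $G(mM)$ and $1/m$ decrease with $m$, so Chebyshev's inequality gives $H/s_\pi\ge\zeta(5)/\zeta(4)$. Therefore

$$
\frac\eta{s_\pi}\ge\frac{120\,\zeta(5)}{\pi^2\zeta(4)}\,\frac{G(M)}Q. \tag{19}
$$

It remains to bound $Q/G(M)$. We first reduce the problem to $M=0$ and then estimate the massless integral.

*(i) Reduction to zero mass.* Let $\mathbf n$ and $\mathbf n'$ be the initial and final directions in the center of mass. Then $\mathbf p_1-\mathbf p_2=\beta\mathbf q$, where $\mathbf q=\sqrt s\,\mathbf n_\perp+\varepsilon\,\mathbf n_\parallel$. If $Y$ is the traceless part of $\mathbf{qq}$, then $S-S'=\beta^2(Y-Y')/2$.

Unitarity gives $\beta^2W\le(32\pi)^2\omega$, with $\omega=6+27\cos^2\theta$. Also $d\mu=(2\pi)^{-4}d^4P\,(\beta/8\pi)^2\prod_i\phi_i$, averaged over $\mathbf n$ and $\mathbf n'$. Writing $\varepsilon=k+2y$, we obtain

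$$
Q\le\frac1{4\pi^3}\int_{s>4M^2}k^2\,dk\,dy\;\beta^4\,\Big\langle\omega\,|Y-Y'|^2\prod_i\phi_i\Big\rangle_{\mathbf n,\mathbf n'}. \tag{20}
$$

Call $Q_0$ the right-hand side at $M=0$. At fixed $P$ and $\mathbf n$, the product

$$
\phi_1\phi_2=\tfrac12\big[\cosh(\varepsilon/2)-\cosh(\beta kn_\parallel/2)\big]^{-1}
$$

increases with $\beta$. We may therefore use the massless Bose factors in (20).

Now fix $k/\varepsilon$, $\mathbf n$ and $\mathbf n'$, and integrate over $r=\sqrt s$. The massless integrand is proportional to $r^7e^{-r}$ times $e^{r-\varepsilon}\prod_i(1+n_i)$, and this last factor decreases with $r$. The mass enters only through $(1-4M^2/r^2)_+^2$, which increases with $r$. Chebyshev's inequality gives

$$
\frac Q{Q_0}\le\frac1{7!}\int_{2M}^\infty r^3(r^2-4M^2)^2e^{-r}dr=e^{-2M}\Big(1+2M+\tfrac{38}{21}M^2+\tfrac{20}{21}M^3+\tfrac{32}{105}M^4+\tfrac{16}{315}M^5\Big).
$$

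On the other hand, Taylor's theorem gives

$$
G(M)=\frac{e^{-M}}{120}\int_0^\infty x^{5/2}(x+2M)^{5/2}e^{-x}dx\ge e^{-M}\big(1+M+\tfrac38M^2\big).
$$

The power series of $e^M(1+M+\frac38M^2)$ has positive coefficients, beginning with $1,2,\frac{15}8,\frac{25}{24},\frac{19}{48},\frac9{80}$. These dominate the polynomial above term by term. Hence $Q\le Q_0\,G(M)$.

*(ii) The massless integral.* Write

$$
\prod_i\phi_i=\phi(\varepsilon)^2(1+\Delta)(1+\Delta'),\qquad \Delta=n_1+n_2 .
$$

The energy $E_1$ is uniform on $[y,y+k]$, so $\langle\Delta\rangle\le2\ell(y)/k$, where $\ell(y)=-\ln(1-e^{-y})$. Split $\pi^3Q_0=X_0+X_1+X_2$ according to the number of factors $\Delta$, $\Delta'$.

The term $X_0$ can be computed exactly. The function $Y-\langle Y\rangle$ is a spherical harmonic of degree two in $\mathbf n$, with mean square

$$
V=\frac{8\varepsilon^4+44\varepsilon^2s+38s^2}{135}.
$$

Since $\langle\omega\sin^2\theta\rangle=38/5$, we have $\langle\omega|Y-Y'|^2\rangle=2V\langle\omega(1-P_2(\cos\theta))\rangle=\frac{114}5V$. Using $\int_0^\varepsilon k^2V\,dk=\frac{16}{189}\varepsilon^7$ and $\int_0^\infty\varepsilon^7\phi^2d\varepsilon=7!\,\zeta(7)$,

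$$
X_0=1216\,\zeta(7)<1227 .
$$

For the other two terms we need a pointwise bound. Let $\mathbf q_\pm$ be the images, under $\mathbf n\mapsto\mathbf q$, of the orthogonal unit vectors along $\mathbf n\pm\mathbf n'$. Then

$$
|Y-Y'|^2=\sin^2\theta\,\big[2q_+^2q_-^2+\tfrac23(\mathbf q_+\cdot\mathbf q_-)^2\big].
$$

Since $q_+^2+q_-^2\le2s+k^2$ and $|\mathbf q_+\cdot\mathbf q_-|\le k^2/2$, it follows that

$$
|Y-Y'|^2\le\Pi\sin^2\theta,\qquad \Pi=\tfrac23k^4+8k^3y+40k^2y^2+64ky^3+32y^4 .
$$

In $X_1$ we use the mean $38/5$ of $\omega\sin^2\theta$, and in $X_2$ its maximum $121/12$:

$$
X_1\le\frac{38}5\iint dk\,dy\;k\,\Pi\,\ell\,\phi(\varepsilon)^2,\qquad X_2\le\frac{121}{12}\iint dk\,dy\;\Pi\,\ell^2\,\phi(\varepsilon)^2 .
$$

Expand $\phi(\varepsilon)^2=\sum_m m\,e^{-m(k+2y)}$. For $i=1,2$, the function $\ell^i$ is a positive combination of the exponentials $e^{-ly}$ with $l\ge i$. The integrals $C_i=\int_0^\infty e^{-2y}\ell^i\,dy$ equal $3/4$ and $7/4$. For a monomial with $a+j=6-i$ we therefore have

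$$
\iint dk\,dy\;k^ay^j\ell^i\phi^2\le\sum_{m\ge1}\frac{C_i\,a!\,j!}{m^a(2m+i)^j}\le\frac{C_i\,a!\,j!}{(2+i)^j}\sum_{m\ge1}\Big(\frac2{m+1}\Big)^{6-i}.
$$

Summing over the five monomials of $\Pi$,

$$
X_1\le\frac{38}5\cdot\frac34\cdot\frac{6352}{27}\cdot32\,[\zeta(5)-1]<1585,\qquad X_2\le\frac{121}{12}\cdot\frac74\cdot47\cdot16\,[\zeta(4)-1]<1093 .
$$

Thus $\pi^3Q_0<3905$. Equation (19) now gives

$$
\frac\eta{s_\pi}>\frac{120\pi\,\zeta(5)}{3905\,\zeta(4)}=0.0924\ldots,
$$

which proves (18).

Chen and Nakano [6] found that lowest-order ChPT, when extrapolated, crosses $1/4\pi$ near $T=200$ MeV. Dobado and Llanes-Estrada [5] attributed this to the violation of unitarity, and they checked numerically that several sets of phase shifts respect the bound. Equation (18) proves their explanation at zero chemical potential, for all unitary $S$ and $P$ waves at once. It covers the Inverse Amplitude Method with any low-energy constants. It also covers thermally unitarized amplitudes [2], whose larger phase space only lowers the maximum of $|t_{IJ}|$. The constant $0.092$ is not optimal.

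To summarize, equations (4), (6) and (17) bound the ladder sums for $\sigma$ and $\eta$ on both sides at any temperature. They lead to the limits (7) and (8) for the conductivity, while unitarity alone gives (18). These are results about the ladder sum, which omits inelastic collisions, heavier hadrons and off-shell effects. In particular, (18) is not a proof of the KSS conjecture for QCD, and (8) concerns pions lighter than the physical ones. For $T\sim M$ the two-sided bounds are explicit integrals, which we have not evaluated numerically.
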